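\documentclass[fleqn]{article}

\usepackage[a4paper, left=2cm, right=2cm, top=3cm, bottom=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\GZ}{\mathcal{C}[D^{-1}]}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\zz}{\rightsquigarrow}
\newcommand{\lf}[2]{{#1}\backslash{#2}}
\newcommand{\df}[3]{{#1}\backslash{#2}/{#3}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Mor}{Mor}

\title{A short proof of the $3$-arrow calculus for homotopy categories}
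\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short elementary proof of \textsc{Thomas}' theorem that the localisation of a uni-fractionable category admits a $3$-arrow calculus, including the description of commutative squares by $3$-by-$3$ diagrams. The Gabriel-Zisman localisation is made to act on partially ordered sets built from cospans. Applying this action to one evident inequality yields a criterion consisting of four equations. These equations decide the equality of double fractions, and they are the four squares of the $3$-by-$3$ diagram that do not come directly from the axioms.
\end{abstract}

\section{Introduction}

A morphism in the localisation $\GZ$ of a category $\cC$ is represented by a zigzag whose backward arrows lie in $D$~\cite[ch.~I, sec.~1.1]{GZ}. In general, there is no bound on the length of the zigzag and no useful test for equality. A $3$-arrow calculus provides both: zigzags of the shape $\bullet \leftarrow \bullet \rightarrow \bullet \leftarrow \bullet$ suffice, and an equality between two of them is witnessed by one diagram of $3$-by-$3$ commutative squares.

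\textsc{Dwyer}, \textsc{Hirschhorn}, \textsc{Kan} and \textsc{Smith} established such a calculus in the presence of functorial factorisations~\cite[sec.~36]{DHKS}. \textsc{Thomas} removed the functoriality~\cite[th.~5.18]{Thomas}. His theorem holds for uni-fractionable categories, which include all Quillen model categories and the category of complexes in any abelian category. Its proof has two long parts. In the first, a composition of equivalence classes of $3$-arrows is defined and, by means of a factorisation lemma, shown to be well-defined and associative~\cite[5.1--5.4]{Thomas}. In the second, the $3$-by-$3$ diagram is obtained from a three-dimensional flipping lemma, which is applied inductively along a chain of equivalences and then twice more~\cite[5.16, 5.17]{Thomas}. A footnote in~\cite[sec.~1]{Thomas} leaves open how to reach the diagram from the Gabriel-Zisman construction.

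In this article, we prove the whole theorem, with unchanged hypotheses, starting from that construction; see theorem~\ref{th:main}. Neither the factorisation lemma nor the flipping lemma is needed, and no composition of $3$-arrows has to be checked. Everything is derived from a criterion for an equation $f d^{-1} g = h$ to hold in $\GZ$, see proposition~\ref{prop:criterion}. The idea is as follows. Cospans are preordered by the existence of a zigzag between them, and $\cC$ acts on them by precomposition on the first leg. There is an evident zigzag of cospans
\[(d, d) \longleftarrow (1, 1) \longrightarrow (g, g).\]
Once the action has been extended to $\GZ$, we can apply $f d^{-1}$ and obtain, up to precomposition with a denominator, a zigzag from $(f, d)$ to $(h, g)$. This zigzag can be shortened to three arrows by the same easy argument as a zigzag in $\cC$. Thus the hard half of the calculus for $\cC$ is reduced to the easy half for a category of cospans.

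Several ingredients are known. The shortening lemma~\ref{lem:shortening} is the standard easy half, cf.~\cite[sec.~36]{DHKS} and the footnote just mentioned. Solving a word problem by letting the words act is \textsc{van der Waerden}'s method~\cite{vdW}; for the use of presheaves in computing localisations, cf.\ \textsc{Cisinski}~\cite[sec.~7.2]{Cisinski}. The construction in lemma~\ref{lem:embedding} is an ordered variant of the Ore module of fractions, and also of the associated sheaf of a separated presheaf~\cite[exp.~II]{SGA4}. Categories of zigzags go back to \textsc{Dwyer} and \textsc{Kan}~\cite{DK}. Their homotopy calculus of fractions, recently revisited by \textsc{Arakawa} and \textsc{Cnossen}~\cite[sec.~2]{AC}, describes mapping spaces under the hypothesis that certain functors between such categories are weak equivalences. Closer to our approach, \textsc{Caviglia}, \textsc{Janelidze}, \textsc{Mesiti} and \textsc{Reimaa} obtain a $3$-arrow calculus for quotients of di-exact homological categories by identifying the hom-sets of the Gabriel-Zisman localisation, so that associativity is automatic there as well~\cite[th.~2.22, th.~2.23]{CJMR}. For arbitrary uni-fractionable categories, we know of no earlier proof besides that of \textsc{Thomas}. The only result that we use without proof is the construction of $\GZ$ by generators and relations.

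\paragraph{Outline}
Section~\ref{sec:preliminaries} contains the definitions and the shortening lemma. In section~\ref{sec:cospans}, we form a presheaf of partially ordered sets from cospans. In section~\ref{sec:presheaves}, we embed it into one on which all denominators act invertibly. The criterion and the main theorem follow in section~\ref{sec:fraction_category}.

\subsection*{Conventions and notations}

\begin{itemize}
\item As in~\cite{Thomas}, morphisms are composed from left to right: $f g$ means first $f$, then $g$.
\item Weak pushouts and weak pullbacks satisfy the existence part of the usual universal property.
\item A set of morphisms is \emph{multiplicative} if it contains all identities and is closed under composition.
\item The poset \emph{associated} to a preordered set is obtained by identifying $x$ and $y$ whenever $x \leq y \leq x$.
\item A monotone map $\varphi$ of posets \emph{reflects the order} if $\varphi(x) \leq \varphi(y)$ implies $x \leq y$. Such a map is injective, and it is an isomorphism as soon as it is surjective.
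\item Each category is regarded as small with respect to a suitable Grothendieck universe.
\end{itemize}

\section{Preliminaries} \label{sec:preliminaries}

\subsection*{Localisations of categories}

Let $\cC$ be a category and $D \subseteq \Mor \cC$. The category $\GZ$ has the same objects as $\cC$ and arises by freely adjoining an inverse to each element of $D$~\cite[ch.~I, sec.~1.1]{GZ}. It comes with a functor $\loc\colon \cC \to \GZ$, and its morphisms are composites of morphisms $\loc(f)$ and $\loc(d)^{-1}$ with $d \in D$. Every functor $F\colon \cC \to \cE$ that inverts $D$ factors uniquely as $F = \hat F \circ \loc$. The components of a transformation $F \to G$ between two such functors also form a transformation $\hat F \to \hat G$, because naturality passes to inverses and composites.

We omit $\loc$ from formulas that are said to hold \emph{in $\GZ$}. Other equations between morphisms of $\cC$ are meant in $\cC$.

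\subsection*{Uni-fractionable categories}

\begin{definition}[{uni-fractionable category, \cite[def.~3.1]{Thomas}}]
A \emph{uni-fractionable category} is a category $\cC$ with multiplicative sets of morphisms $D$, $S$, $T$ such that $S, T \subseteq D$ and the following axioms hold. The elements of $D$ are called \emph{denominators}.
\begin{description}
\item[(2\,of\,3)] If two of $f$, $g$, $f g$ lie in $D$, then all three do.
\item[(Fac)] Each $d \in D$ can be written as $d = i p$ with $i \in S$ and $p \in T$.
\item[(Ore)] If $i \in S$ and $f$ have the same source, there is a square $i f' = f i'$ with $i' \in S$. If $p \in T$ and $f$ have the same target, there is a square $p' f = f' p$ with $p' \in T$.
\item[(WU)] The first square in (Ore) can be chosen as a weak pushout, the second as a weak pullback.
\end{description}
\end{definition}

Any square as in (Ore) is called an \emph{Ore square}. If $f \in D$ in such a square, then $f' \in D$ by (2\,of\,3). Moreover, any $t_1, t_2 \in T$ with the same target have a \emph{common multiple} $c_1 t_1 = c_2 t_2$ in $T$: take an Ore square with $c_1 \in T$.

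\begin{definition}[{$3$-arrows and double fractions, \cite[sec.~4]{Thomas}}]
A \emph{$3$-arrow} $(b, f, a)$ from $X$ to $Y$ is a diagram
\[X \xleftarrow{\ b\ } \bullet \xrightarrow{\ f\ } \bullet \xleftarrow{\ a\ } Y\]
with $a, b \in D$. It is \emph{normal} if $b \in T$ and $a \in S$. \emph{Fraction equality} is the equivalence relation $\equiv$ generated by
\[(b, f, a) \equiv (b, f c, a c) \text{ if $a c \in D$}, \qquad (b, f, a) \equiv (c b, c f, a) \text{ if $c b \in D$}.\]
In both cases, $c \in D$ by (2\,of\,3). The class of $(b, f, a)$ is the \emph{double fraction} $\df{b}{f}{a}$.
\end{definition}

The next lemma will be applied both to $\cC$ and to categories of cospans. It does not require (WU).

\begin{lemma}[shortening lemma] \label{lem:shortening}
Let $\cK$ be a category with multiplicative sets $D$ and $S, T \subseteq D$ that satisfy (Fac) and (Ore). Then each morphism in $\cK[D^{-1}]$ has the form $p^{-1} f i^{-1}$ with $p \in T$, $f \in \Mor \cK$, $i \in S$.
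\end{lemma}
\begin{proof}
Identities have this form, so it suffices to multiply $p^{-1} f i^{-1}$ on the right by a generator. For $g \in \Mor \cK$, an Ore square $i g' = g i'$ gives $p^{-1} f i^{-1} g = p^{-1} (f g') (i')^{-1}$. For $d \in D$, a factorisation $d i = j q$ with $j \in S$, $q \in T$ and an Ore square $q' f = f' q$ give $p^{-1} f i^{-1} d^{-1} = p^{-1} f q^{-1} j^{-1} = (q' p)^{-1} f' j^{-1}$.
\end{proof}

From now on, $\cC$ is a uni-fractionable category.

\subsection*{Ordered presheaves}

An \emph{ordered presheaf} $P$ on $\cC$ is a contravariant functor from $\cC$ to posets and monotone maps. For $u\colon X' \to X$ and $x \in P(X)$, we write $u x \in P(X')$ for the image of $x$, so that $(v u) x = v (u x)$.

\begin{definition}[regular ordered presheaf]
An ordered presheaf is \emph{regular} if the action of each $d \in D$ reflects the order and the action of each $i \in S$ is surjective.
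\end{definition}

\section{The cospan categories} \label{sec:cospans}

Throughout this section, an object $A$ of $\cC$ is fixed.

\begin{definition}[cospan category]
For an object $X$ of $\cC$, the category $\cK(X)$ has as objects all cospans
\[(f, g) = \bigl(X \xrightarrow{\ f\ } \bullet \xleftarrow{\ g\ } A\bigr),\]
with no condition on $f$ or $g$. A morphism $(f_1, g_1) \to (f_2, g_2)$ is a morphism $c$ of $\cC$ with $f_1 c = f_2$ and $g_1 c = g_2$. It is said to lie in $D$, $S$ or $T$ if $c$ does.

We write $x \zz y$ if there is a morphism from $x$ to $y$ in $\cK(X)[D^{-1}]$, that is, a zigzag from $x$ to $y$ in $\cK(X)$ whose backward arrows are denominators.
\end{definition}

Each $u\colon X' \to X$ defines a functor $\cK(X) \to \cK(X')$, which sends $x = (f, g)$ to $u x := (u f, g)$ and $c$ to $c$. Hence $x \zz y$ implies $u x \zz u y$.

\begin{lemma} \label{lem:cospans_ore}
The category $\cK(X)$ satisfies (Fac) and (Ore).
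\end{lemma}
\begin{proof}
A denominator $c = i p$ with source $(f, g)$ factors through $(f i, g i)$. If $i \in S$ and $c$ have source $(f, g)$, then an Ore square $i c' = c i'$ in $\cC$ is one in $\cK(X)$, with fourth vertex $(f c i', g c i')$.

Now let $p\colon (f_1, g_1) \to (f, g)$ lie in $T$ and let $c\colon (f_2, g_2) \to (f, g)$ be arbitrary. Choose a weak pullback $p' c = c' p$ in $\cC$ with $p' \in T$. Since $f_2 c = f_1 p$, there is $f_3$ with $f_3 p' = f_2$ and $f_3 c' = f_1$. Likewise, there is $g_3$ with $g_3 p' = g_2$ and $g_3 c' = g_1$. So $(f_3, g_3)$ serves as the fourth vertex.
\end{proof}

\begin{lemma}[extension lemma] \label{lem:extension}
Let $i\colon X \to X'$ lie in $S$.
\begin{enumerate}
\item For each $x$ in $\cK(X)$, there are $x^+$ in $\cK(X')$ and a denominator $x \to i x^+$.
\item For $y$, $z$ in $\cK(X')$, the relation $i y \zz i z$ implies $y \zz z$.
\end{enumerate}
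\end{lemma}
\begin{proof}
(a) For $x = (f, g)$, choose a weak pushout $i f' = f i'$ with $i' \in S$, and put $x^+ := (f', g i')$. Then $i'$ is a denominator $x \to i x^+$.

(b) Every morphism $c\colon x \to i y$ gives rise to a morphism $w\colon x^+ \to y$, which is a denominator if $c$ is. Indeed, for $y = (k, l)$ we have $f c = i k$ and $g c = l$. So the weak pushout provides $w$ with $f' w = k$ and $i' w = c$, and (2\,of\,3) applies to the last equation.

Applied to the composite $x_1 \to x_2 \to i x_2^+$, this observation turns a morphism $x_1 \to x_2$ into a morphism $x_1^+ \to x_2^+$, and a denominator into a denominator. Hence $x_1 \zz x_2$ implies $x_1^+ \zz x_2^+$. Applied to identities, it gives denominators $(i y)^+ \to y$ and $(i z)^+ \to z$. Thus $i y \zz i z$ implies $y \zz (i y)^+ \zz (i z)^+ \zz z$.
\end{proof}

For $x$, $y$ in $\cK(X)$, we write
\[x \leq y \quad \text{if} \quad t x \zz t y \text{ for some $t \in T$ with target $X$}.\]

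\begin{proposition}[cospan presheaf] \label{prop:cospan_presheaf}
The relation $\leq$ is a preorder on the objects of $\cK(X)$. The associated posets $P_A(X)$, whose elements are written $[f, g]$, form a regular ordered presheaf with $u [f, g] = [u f, g]$.
\end{proposition}
\begin{proof}
Reflexivity is clear. If $t_1 x \zz t_1 y$ and $t_2 y \zz t_2 z$, then $t x \zz t y \zz t z$ for a common multiple $t \in T$ of $t_1$ and $t_2$; so $\leq$ is transitive. If $t x \zz t y$ and $t' u = u' t$ is an Ore square, then $t' u x \zz t' u y$; so $u$ acts monotonically.

Elements of $S$ act surjectively by lemma~\ref{lem:extension}(a). Finally, let $d x \leq d y$ with $d \in D$, say $t d x \zz t d y$. Factor $t d = i p$ with $i \in S$ and $p \in T$. Lemma~\ref{lem:extension}(b) yields $p x \zz p y$, whence $x \leq y$.
\end{proof}

\section{Fractions of ordered presheaves} \label{sec:presheaves}

To obtain an action of $\GZ$, it remains to allow division by the elements of $T$.

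\begin{lemma}[embedding lemma] \label{lem:embedding}
For each regular ordered presheaf $P$, there are an ordered presheaf $Q$ on which all denominators act by isomorphisms and a transformation $P \to Q$ whose components reflect the order.
\end{lemma}
\begin{proof}
We first show that, for $t\colon U \to X$ in $T$ and $x \in P(U)$,
\begin{equation} \label{eq:descent}
u t = v t \quad \text{implies} \quad u x = v x.
\end{equation}
Choose a weak pullback $p t = q t$ with $p \in T$. There is $\delta$ with $\delta p = \delta q = 1_U$, and $\delta \in D$ by (2\,of\,3). From $\delta p x = \delta q x$ and regularity, we get $p x = q x$. Since $u = w p$ and $v = w q$ for some $w$, this proves~\eqref{eq:descent}.

\emph{The posets.} Consider the pairs $(t, x)$ with $t\colon U \to X$ in $T$ and $x \in P(U)$, and put
\[(t_1, x_1) \leq (t_2, x_2) \quad \text{if} \quad u_1 x_1 \leq u_2 x_2 \text{ for all $u_1$, $u_2$ with } u_1 t_1 = u_2 t_2.\]
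We have
\begin{equation} \label{eq:same_denominator}
(t, x) \leq (t, y) \quad \text{if and only if} \quad x \leq y,
\end{equation}
by taking $u_1 = u_2 = 1$ in one direction and by~\eqref{eq:descent} in the other. In particular, $\leq$ is reflexive. For transitivity, let $(t_1, x_1) \leq (t_2, x_2) \leq (t_3, x_3)$ and $u_1 t_1 = u_3 t_3$. An Ore square $r (u_1 t_1) = u_2 t_2$ with $r \in T$ gives $r u_1 x_1 \leq u_2 x_2 \leq r u_3 x_3$, so $u_1 x_1 \leq u_3 x_3$ by regularity. Let $Q(X)$ be the associated poset, and write $\lf{t}{x}$ for the class of $(t, x)$.

\emph{The action.} For $f\colon X' \to X$, put
\[f (\lf{t}{x}) := \lf{t'}{(f' x)}, \quad \text{where $t' f = f' t$ is any Ore square with $t' \in T$}.\]
Suppose that $(t_1, x_1) \leq (t_2, x_2)$ and that such squares $t_k' f = f_k' t_k$ are chosen for $k = 1, 2$. Then $u_1 t_1' = u_2 t_2'$ implies $u_1 f_1' t_1 = u_2 f_2' t_2$ and therefore $u_1 f_1' x_1 \leq u_2 f_2' x_2$. That is, $(t_1', f_1' x_1) \leq (t_2', f_2' x_2)$. Hence the action of $f$ is independent of all choices and monotone. Identities act trivially and Ore squares can be pasted, so $Q$ is an ordered presheaf. The maps $x \mapsto \lf{1}{x}$ form a transformation $P \to Q$, and they reflect the order by~\eqref{eq:same_denominator}.

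\emph{Invertibility.} Let $d\colon X' \to X$ be a denominator. Given $\lf{t}{x} \in Q(X')$, factor $t d = i p$ with $i \in S$ and $p \in T$, and write $x = i y$ by regularity. Then $d (\lf{p}{y}) = \lf{t}{x}$, so $d$ acts surjectively.

If $t = c_1 t_1 = c_2 t_2$ is a common multiple in $T$, then $\lf{t_k}{x_k} = 1_X (\lf{t_k}{x_k}) = \lf{t}{(c_k x_k)}$. So any two elements of $Q(X)$ can be written as $\lf{t}{x}$ and $\lf{t}{y}$ with the same $t$. Choose an Ore square $t' d = d' t$; here $d' \in D$. If $d (\lf{t}{x}) \leq d (\lf{t}{y})$, then $d' x \leq d' y$ by~\eqref{eq:same_denominator}, and thus $x \leq y$. So the action of $d$ also reflects the order.
\end{proof}

\section{The fraction category} \label{sec:fraction_category}

We can now translate equations in $\GZ$ into equations in $\cC$.

\begin{proposition}[cospan criterion] \label{prop:criterion}
Let $f\colon X \to B$, $d\colon A \to B$, $g\colon A \to Y$, $h\colon X \to Y$ be morphisms in $\cC$ with $d \in D$. Then $f d^{-1} g = h$ in $\GZ$ if and only if there are $t, r \in T$, $s \in S$, $e \in D$ and morphisms $m$, $n$ with
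\begin{equation} \label{eq:criterion}
m r = t f, \qquad e r = d, \qquad m n = t h s, \qquad e n = g s.
\end{equation}
\end{proposition}
\begin{proof}
The equations give $t (f d^{-1} g) s = m r (e r)^{-1} e n = t h s$ in $\GZ$, where $t$ and $s$ cancel.

Conversely, suppose that $f d^{-1} g = h$ in $\GZ$. By proposition~\ref{prop:cospan_presheaf} and lemma~\ref{lem:embedding}, we may regard $P_A$, with the induced order, as a subpresheaf of an ordered presheaf $Q$ that inverts $D$. By the universal property, the morphisms of $\GZ$ act on $Q$ by monotone maps. The zigzag $(d, d) \xleftarrow{d} (1_A, 1_A) \xrightarrow{g} (g, g)$ in $\cK(A)$ shows that
\[d [1_B, d] = [d, d] \leq [g, g] = g [1_Y, g].\]
Acting with $f d^{-1}$, we obtain
\[[f, d] = f [1_B, d] \leq (f d^{-1} g) [1_Y, g] = h [1_Y, g] = [h, g]\]
in $Q(X)$, and hence in $P_A(X)$. This means that $(t f, d) \zz (t h, g)$ for some $t \in T$. By lemmas~\ref{lem:cospans_ore} and~\ref{lem:shortening}, there is a diagram of cospans
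\[(t f, d) \xleftarrow{\ r\ } (m, e) \xrightarrow{\ n\ } (t h s, g s) \xleftarrow{\ s\ } (t h, g)\]
with $r \in T$ and $s \in S$. Its first two arrows express~\eqref{eq:criterion}, and $e \in D$ by (2\,of\,3).
\end{proof}

\begin{proposition} \label{prop:bijection}
The assignment $\df{b}{f}{a} \mapsto b^{-1} f a^{-1}$ is a bijection from the double fractions from $X$ to $Y$ onto the morphisms from $X$ to $Y$ in $\GZ$.
\end{proposition}
\begin{proof}
The generating relations of $\equiv$ do not change $b^{-1} f a^{-1}$, so the map is well-defined. It is surjective by lemma~\ref{lem:shortening}.

Let $(b_1, f_1, a_1)$ and $(b_2, f_2, a_2)$ have the same image. A factorisation $b_1 = i p$ as in (Fac) and an Ore square $i f' = f_1 i'$ give $(b_1, f_1, a_1) \equiv (i p, i f', a_1 i') \equiv (p, f', a_1 i')$, so we may assume that $b_1 \in T$. Then there is an Ore square $c_2 b_2 = c_1 b_1$ with $c_2 \in T$. Replacing $(b_k, f_k, a_k)$ by $(c_k b_k, c_k f_k, a_k)$, we may assume instead that $b_1 = b_2 =: b$. Now $f_1 a_1^{-1} a_2 = f_2$ in $\GZ$, and proposition~\ref{prop:criterion} yields
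\begin{align*}
(b, f_1, a_1) & \equiv (t b, t f_1, a_1) = (t b, m r, e r) \equiv (t b, m, e) \\
& \equiv (t b, m n, e n) = (t b, t f_2 s, a_2 s) \equiv (b, f_2, a_2). \qedhere
\end{align*}
\end{proof}

\begin{proposition}[$3$-arrow calculus] \label{prop:calculus}
Let $(b_1, f_1, a_1)$ from $X$ to $Y$ and $(b_2, f_2, a_2)$ from $X'$ to $Y'$ be $3$-arrows, and let $(p_1, g_1, i_1)$ from $X$ to $X'$ and $(p_2, g_2, i_2)$ from $Y$ to $Y'$ be normal $3$-arrows. Then
\begin{equation} \label{eq:square}
(b_1^{-1} f_1 a_1^{-1}) (p_2^{-1} g_2 i_2^{-1}) = (p_1^{-1} g_1 i_1^{-1}) (b_2^{-1} f_2 a_2^{-1})
\end{equation}
holds in $\GZ$ if and only if there is a commutative diagram
\begin{equation} \label{eq:grid}
\begin{tikzcd}
X & \bullet \arrow[l, "b_1"'] \arrow[r, "f_1"] & \bullet & Y \arrow[l, "a_1"'] \\
\bullet \arrow[u, "p_1"] \arrow[d, "g_1"']
 & \bullet \arrow[l, "\tilde b_1"'] \arrow[r, "\tilde f_1"] \arrow[u, "\tilde p_1"'] \arrow[d, "\tilde g_1"]
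 & \bullet \arrow[u, "\tilde p_2"'] \arrow[d, "\tilde g_2"]
 & \bullet \arrow[l, "\tilde a_1"'] \arrow[u, "p_2"'] \arrow[d, "g_2"] \\
\bullet & \bullet \arrow[l, "\tilde b_2"'] \arrow[r, "\tilde f_2"] & \bullet & \bullet \arrow[l, "\tilde a_2"'] \\
X' \arrow[u, "i_1"]
 & \bullet \arrow[l, "b_2"'] \arrow[r, "f_2"] \arrow[u, "\tilde i_1"']
 & \bullet \arrow[u, "\tilde i_2"']
 & Y' \arrow[l, "a_2"'] \arrow[u, "i_2"']
\end{tikzcd}
\end{equation}
in $\cC$ whose rows are $3$-arrows and whose columns are normal $3$-arrows.
\end{proposition}
\begin{proof}
Given~\eqref{eq:grid}, invert in $\GZ$ all arrows that point left or up. The nine squares still commute, and the boundary gives~\eqref{eq:square}.

Conversely, assume~\eqref{eq:square}. Choose any factorisation $b_2 i_1 = j q$ with $j \in S$ and $q \in T$, and then Ore squares
\[q' g_1 = g' q, \qquad j f' = f_2 j', \qquad p b_1 = b (q' p_1), \qquad i_2 a = (a_2 j') i\]
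with $q', p \in T$ and $j', i \in S$. Then $a, b \in D$. Multiplying~\eqref{eq:square} by $p b_1 = b q' p_1$ on the left and by $i_2 a = a_2 j' i$ on the right, we get
\[(p f_1) (p_2 a_1)^{-1} (g_2 a) = b q' g_1 (j q)^{-1} f_2 j' i = b g' f' i\]
in $\GZ$. By proposition~\ref{prop:criterion}, there are $t, r \in T$, $s \in S$, $e \in D$ and $m$, $n$ with
\[m r = t p f_1, \qquad e r = p_2 a_1, \qquad m n = t b g' f' i s, \qquad e n = g_2 a s.\]
These are the four squares in the upper right of the following diagram.
\[\begin{tikzcd}[column sep=large]
X & \bullet \arrow[l, "b_1"'] \arrow[r, "f_1"] & \bullet & Y \arrow[l, "a_1"'] \\
\bullet \arrow[u, "p_1"] \arrow[d, "g_1"']
 & \bullet \arrow[l, "{t b q'}"'] \arrow[r, "m"] \arrow[u, "t p"'] \arrow[d, "{t b g'}"]
 & \bullet \arrow[u, "r"'] \arrow[d, "n"]
 & \bullet \arrow[l, "e"'] \arrow[u, "p_2"'] \arrow[d, "g_2"] \\
\bullet & \bullet \arrow[l, "q"'] \arrow[r, "{f' i s}"] & \bullet & \bullet \arrow[l, "a s"'] \\
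X' \arrow[u, "i_1"]
 & \bullet \arrow[l, "b_2"'] \arrow[r, "f_2"] \arrow[u, "j"']
 & \bullet \arrow[u, "{j' i s}"']
 & Y' \arrow[l, "a_2"'] \arrow[u, "i_2"']
\end{tikzcd}\]
The other five squares commute by the choice of the factorisation and of the four Ore squares. By multiplicativity, the rows are $3$-arrows and the columns are normal $3$-arrows.
\end{proof}

The proof shows slightly more than stated: the factorisation $b_2 i_1 = j q$ in the lower left corner can be prescribed. We now collect the results.

\begin{theorem}[{\textsc{Thomas}, \cite[th.~5.18]{Thomas}}] \label{th:main}
Let $\cC$ be a uni-fractionable category.
\begin{enumerate}
\item There is a category $\Frac \cC$ with the same objects as $\cC$ whose morphisms from $X$ to $Y$ are the double fractions from $X$ to $Y$. Its identities are $\df{1_X}{1_X}{1_X}$, and its composition is given by
\[(\df{b_1}{f_1}{a_1}) (\df{b_2}{f_2}{a_2}) = \df{e' b_1}{g_1 g_2}{a_2 d'}\]
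for any $d, d', e, e' \in D$ and morphisms $g_1$, $g_2$ with $b_2 a_1 = d e$, $g_1 e = e' f_1$, $d g_2 = f_2 d'$. Such data always exist.
\item The functor $\loc\colon \cC \to \Frac \cC$ with $\loc(X) = X$ and $\loc(f) = \df{1}{f}{1}$ is a localisation with respect to $D$, in the following sense. For $d \in D$, the morphism $\loc(d)$ has the inverse $\df{d}{1}{1} = \df{1}{1}{d}$. Each functor $F\colon \cC \to \cE$ that inverts $D$ factors uniquely as $F = \hat F \circ \loc$, and
\[\hat F(\df{b}{f}{a}) = (F b)^{-1} (F f) (F a)^{-1}.\]
For each transformation $\alpha\colon F \to G$ between such functors, there is a unique transformation $\hat \alpha\colon \hat F \to \hat G$ with $\hat \alpha_X = \alpha_X$ for all objects $X$.
\item For $3$-arrows $(b_k, f_k, a_k)$ and normal $3$-arrows $(p_k, g_k, i_k)$, $k = 1, 2$, the equation
\[(\df{b_1}{f_1}{a_1}) (\df{p_2}{g_2}{i_2}) = (\df{p_1}{g_1}{i_1}) (\df{b_2}{f_2}{a_2})\]
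holds in $\Frac \cC$ if and only if there is a commutative diagram~\eqref{eq:grid} in $\cC$ whose rows are $3$-arrows and whose columns are normal $3$-arrows.
\end{enumerate}
\end{theorem}
\begin{proof}
We define $\Frac \cC$ by transporting the category structure of $\GZ$ along the bijections of proposition~\ref{prop:bijection}. Data as in (a) exist by (Fac) and (Ore), and for any such data we have
\[b_1^{-1} f_1 a_1^{-1} b_2^{-1} f_2 a_2^{-1} = b_1^{-1} f_1 e^{-1} d^{-1} f_2 a_2^{-1} = (e' b_1)^{-1} g_1 g_2 (a_2 d')^{-1}\]
in $\GZ$. This proves (a). Under the same bijections, (b) becomes the universal property of $\GZ$ recalled in section~\ref{sec:preliminaries}, and (c) becomes proposition~\ref{prop:calculus}.
\end{proof}

The test for equality of two double fractions is a special case. We include the refinement for normal $3$-arrows, which is used in the applications in~\cite{Thomas}.

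\begin{corollary}[{\cite[prop.~5.17(a)]{Thomas}}]
We have $\df{b_1}{f_1}{a_1} = \df{b_2}{f_2}{a_2}$ if and only if there is a diagram~\eqref{eq:grid} as in theorem~\ref{th:main}(c) whose outer columns consist of identities. In this case, $\tilde g_1, \tilde g_2 \in D$. If the two given $3$-arrows are normal, all rows can be taken to be normal.
\end{corollary}
\begin{proof}
The first assertion follows from theorem~\ref{th:main}(c), and the second from $\tilde g_1 \tilde b_2 = \tilde b_1$ and $\tilde a_1 \tilde g_2 = \tilde a_2$. If the given $3$-arrows are normal, the diagram constructed above has $\tilde b_1 = \tilde p_1 b_1 \in T$, $\tilde b_2 = q \in T$ and $\tilde a_2 = a_2 \tilde i_2 \in S$. It remains to see that $\tilde a_1 = e$ can be chosen in $S$ in~\eqref{eq:criterion}. To this end, factor $e = e' r'$ with $e' \in S$ and $r' \in T$, take an Ore square $t' m = m' r'$ with $t' \in T$, and replace $(t, r, e, m, n)$ by $(t' t, r' r, e', m', r' n)$.
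\end{proof}

\end{document}
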